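\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tC}{\widetilde{C}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\grd}{\mathfrak{g}^r_d}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bb}{\bar\beta}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\gon}{gon}
\newcommand{\step}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

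\begin{document}

\title{Brill-Noether theory for arbitrary \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:\tC\to C$ be any connected \'etale cover of degree $n$ of a general curve of genus $g$. It need not be cyclic, or even Galois. For $g\ge c(n)\,r^{10}$ we determine the dimension of $W^r_d(\tC)$ for all $d$. It is the maximum of finitely many explicit numbers attached to projective representations of the fundamental groups of the intermediate covers. In particular, $\tC$ has no $\grd$ with $\rho<-r(r+2)$, this bound is optimal, and we obtain the exact gonality of every such cover. The proof specializes to cuspidal series on a cover of bounded genus and uses the branch divisor of the Wronski map to show that excess dimension forces a symmetry.
\end{abstract}

\maketitle

\section{Introduction and main results}

All curves are complex and projective, and are smooth and connected unless stated otherwise. By the Brill-Noether theorem \cite{kl}, \cite{gh}, the variety $W^r_d$ of a general curve of genus $g>d$ has dimension
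\[
\rho(g,r,d)=g-(r+1)(g-d+r),
\]
and is empty if this number is negative.

Let $p:\tC\to C$ be an \'etale cover of degree $n$ of such a curve, so that $\tC$ has genus $\tg=n(g-1)+1$. The curve $\tC$ is not general, and the theorem can fail for it. For cyclic covers, Schwarz \cite{sch} proved that a $\grd$ on $\tC$ must satisfy $\rho(\tg,r,d)\ge -r$. This leaves three questions: which series with negative $\rho$ exist, in what dimension they move, and what happens for other monodromy groups. We answer all three when $g$ is large compared with $n$ and $r$.

The unexpected series come from sections of flat projective bundles.

\begin{definition}
A \textbf{descent datum} of rank $r$ for $p$ consists of a factorization $\tC\xrightarrow{q}C'\xrightarrow{p'}C$ and a homomorphism $\theta:\pi_1(C')\to\PGL_{r+1}(\CC)$ which is trivial on $\pi_1(\tC)$. We write $k=\deg q$, $g'$ for the genus of $C'$, and $z(\theta)$ for the dimension of the centralizer of the image of $\theta$.
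\end{definition}

The image of $\theta$ is finite, and there are finitely many data up to conjugacy. The flat $\PP^r$-bundle defined by $\theta$ is the bundle of lines in a vector bundle $E$ on $C'$, unique up to twisting by a line bundle. We have $q^*E\cong L^{\oplus(r+1)}$ for a line bundle $L$. The integers $e=\deg L=k\deg E/(r+1)$ obtained in this way form a residue class modulo $k$. We call them the \emph{$\theta$-degrees} and put
\begin{equation}\label{rhotheta}
\rho_\theta(e)=\deg E-r(g'-1)-z(\theta)=\frac{\rho(\tg,r,e)+r(r+2)}{k}-z(\theta).
\end{equation}
For $C'=\tC$ every integer is a $\theta$-degree and $\rho_\theta(e)=\rho(\tg,r,e)$.

\begin{theorem}\label{main}
For every $n$ there is a constant $c(n)$ with the following property. Let $r\ge1$, let $C$ be a general curve of genus $g\ge c(n)\,r^{10}$, and let $p:\tC\to C$ be any connected \'etale cover of degree $n$. Then for all $d\le\tg-1$
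\begin{equation}\label{formula}
\dim W^r_d(\tC)=\max\,\{\rho_\theta(e)+d-e\},
\end{equation}
where the maximum is taken over all descent data of rank $r$ and all $\theta$-degrees $e\le d$ with $\rho_\theta(e)\ge0$. If there are none, $W^r_d(\tC)$ is empty.
\end{theorem}

The term $d-e$ counts base points. Degrees $d\ge\tg$ reduce to smaller rank by Serre duality. In the corollaries we keep the hypotheses of the theorem and write $\rho=\rho(\tg,r,d)$.

\begin{corollary}\label{window}
If $\rho<-r(r+2)$, then $\tC$ has no $\grd$. If $\rho\ge r(r+2)$, then $\dim W^r_d(\tC)=\rho$.
\end{corollary}

The first claim is clear from \eqref{rhotheta}. For the second, the terms of \eqref{formula} with $k\ge2$ are at most $\frac12(\rho+r(r+2))$, and those with $k=1$ are at most $\rho$.

The bound $-r(r+2)$ occurs in \cite{sch} as a preliminary estimate for cyclic covers. For the class of all covers it is optimal. To see this, embed $(\ZZ/(r+1))^2$ in $\PGL_{r+1}$ by the Heisenberg representation. A surjection $\theta$ of $\pi_1(C)$ onto this group is a pair of classes in $H^1(C,\ZZ/(r+1))$. It has $z(\theta)=0$, and $\deg E$ is congruent, up to sign, to the cup product of the two classes. So we can arrange $\deg E=r(g-1)$, and the corresponding Galois cover has a series with $\rho=-r(r+2)$.

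For $r=1$ the finite subgroups of $\PGL_2$ decide the gonality.

\begin{corollary}\label{gonality}
Let $g\ge c(n)$.
\begin{enumerate}
\item If there is a descent datum of rank $1$ with non-cyclic image and $\deg E\equiv g'-1 \pmod 2$, then $\gon(\tC)=(\tg-1)/2$.
\item If there is no such datum, but $p$ has a deck transformation of order $2$ and $\tg\equiv3\pmod4$, then $\gon(\tC)=(\tg+1)/2$.
\item In all other cases $\gon(\tC)=\lfloor(\tg+3)/2\rfloor$.
\end{enumerate}
\end{corollary}

Indeed, $\rho_\theta(e)$ is an integer. Hence $\rho_\theta(e)\ge0>\rho(\tg,1,e)$ means either $\rho(\tg,1,e)=-3$ and $z(\theta)=0$, or $\rho(\tg,1,e)=-1$, $k=2$ and $z(\theta)=1$. In the latter case the $\theta$-degrees are the even integers.

\begin{corollary}
Suppose that $p$ has no factorization $\tC\to C''\to C'\to C$ with $C''\to C'$ Galois of degree greater than $1$. This holds, for instance, if the monodromy group is $S_n$ with $n\ge3$. Then $W^r_d(\tC)$ has dimension $\rho$, and is empty if $\rho<0$.
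\end{corollary}

Here every $\theta$ is trivial, so $z(\theta)=r(r+2)$. A datum with $k\ge2$ therefore contributes only if $\rho\ge r(r+2)$, where Corollary \ref{window} applies.

For comparison with \cite{sch}, let $p$ be cyclic. The $\theta$-degrees are then the multiples of $k$. If $r+1\equiv v\pmod k$ with $0\le v<k$, the best choice of $\theta$ gives $k\rho_\theta(e)=\rho(\tg,r,e)+k-1-v(k-v)$. Also $\rho(\tg,r,e)\equiv1\pmod k$ if $v=0$. So, in the range of the theorem, a $\grd$ with $\rho<0$ exists exactly when $1-\rho$ divides $n$, $r+1$ and $d$.

\medskip

Some lower bound on $g$ in terms of both $n$ and $r$ is necessary, although we do not expect the exponent $10$ to be optimal. The preimage of $C$ under multiplication by $l$ on its Jacobian has genus $l^{2g}(g-1)+1$, while $|2\Theta|$ cuts out pencils of degree $2gl^{2g-2}$ on it. So Corollary \ref{window} fails for fixed $g$ and large $n$. For $n=2$, $r\ge2$ and $g-1=r(r+1)/2$, the Prym-Brill-Noether loci of \cite{we} are non-empty by \cite{be}. They give series which \eqref{formula} does not predict. The bound of \cite{sch} holds for all $g$ and $r$, and outside our range we do not improve on it.

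\medskip

Apart from \cite{sch}, the closest earlier result is the computation of the gonality of a general \'etale double cover by Aprodu and Farkas \cite{af}. The survey \cite{dl} records that the existence problem for linear series was open already for $n=2$. Prym-Brill-Noether theory (see \cite{we}, \cite{be} and recently \cite{je}) treats line bundles with canonical norm on double covers. We know of no earlier determination of $\dim W^r_d$ for covers with arbitrary monodromy.

The degenerations in \cite{af} and \cite{sch} place all the monodromy on a curve of genus one. This is impossible for non-abelian groups. We place it on a curve of bounded genus, on which the Pl\"ucker formula is no longer strong enough. Instead we compare the sheets of the cover at a point where the series acquires a double base point. Near such a point each sheet is modelled on the same Wronski map, but the branch divisor of this map is displaced by the Schwarzian derivative of the series. If the Schwarzians differ, the series can be deformed on one sheet alone, and this removes an obstruction. If they agree, the series descends.

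The use of cusps is due to Eisenbud and Harris \cite{eh1}, \cite{eh2}. Wronski maps are studied through differential operators in \cite{mtv}, and Schiffer variations are applied to linear series in \cite{cl}. We also use a theorem of Liao and Rybnikov \cite{lr} on Young tableaux, which rests on the classification of multiply transitive groups.

Section 2 collects what we need about Schwarzians and Wronski maps. Section 3 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

Throughout we write $a=r+1\ge2$.

\subsection{Ramification divisors and dual series}

We denote a $\grd$ on a curve $Y$ by its space of sections $V$. We write $f_V:Y\to\PP^r$ for the map it defines and $R(V)$ for the divisor of its Wronskian. The multiplicity of $R(V)$ at $y$ is the \emph{weight} of $V$ at $y$, and $\deg R(V)=a(d+r(g_Y-1))$.

The morphism $R$ from $G^r_d(Y)$ to the symmetric product is finite. Indeed, $R(V)$ determines the line bundle up to $a$-torsion, and on each Grassmannian $R$ is given by linear forms in the Pl\"ucker coordinates without common zero. Vanishing orders at a fixed point are upper semicontinuous. Hence \emph{they are locally constant in any family in which the weight at that point is constant}. We use this repeatedly.

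The Wronskians of $r$ sections of $V$ span a series of rank $r$ with ramification divisor $rR(V)$. Its map is the dual curve of $f_V$. Suppose that $V$ has at least a cusp, i.e.\ vanishing sequence at least $(0,2,3,\dots,a)$, at every point of a reduced divisor $B$. Then $R(V)\ge rB$, and these Wronskians vanish on $(r-1)B$. Removing $(r-1)B$ leaves a series $V^\vee$ with
\begin{equation}\label{dual}
R(V^\vee)=B+r\,(R(V)-rB).
\end{equation}
This construction extends to limits of pairs $(V,B)$.

\subsection{The Schwarzian of a series}

In a local coordinate $\zeta$ and a local trivialization, $V$ is the kernel of an operator
\[
\mathcal D=\partial^a+v_1\partial^{a-1}+v_2\partial^{a-2}+\cdots .
\]
If $W$ is the Wronskian, then $v_1=-W'/W$ and all $Wv_i$ are holomorphic. The \emph{Schwarzian} of $V$ is the coefficient of $\partial^{a-2}$ in the operator belonging to $W^{-1/a}V$, namely
\[
T=v_2-\tfrac r2\,v_1'-\tfrac{r}{2a}\,v_1^2 .
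\]
It depends only on $f_V$ up to projective transformations. Under a change of coordinate it transforms as a quadratic differential plus $(a^3-a)/12$ times the classical Schwarzian derivative of the change.

For $r>1$ the Schwarzian does not determine the map in general. It does if most of the ramification is simple.

\begin{lemma}\label{schwarzian}
Let $f_1,f_2:Y\to\PP^r$ be non-degenerate maps with the same Schwarzian. Suppose that both have weight $1$ at each point of a set $S$, and that each has total weight at most $b$ outside $S$. If $|S|>2a^3(g_Y+4b)$, then $f_1$ and $f_2$ differ by a projective transformation.
\end{lemma}

\begin{proof}
For $i=1,2$, let $\mathcal V_i$ be the span of the expressions $W^{-r/a}\varphi$, where $W$ is the Wronskian of $f_i$ and $\varphi$ runs through the Wronskians of $r$ of its coordinates. This is an $a$-dimensional space of multivalued sections of $K_Y^{-r/2}$, stable under analytic continuation. It determines the dual curve, and hence $f_i$, up to projective transformations. Suppose that $\mathcal V=\mathcal V_1+\mathcal V_2$ has dimension $m>a$. Its Wronskian is a section of $K_Y^{m(m-a)/2}$ with scalar monodromy. So its orders add up to $m(m-a)(g_Y-1)\le 2a^2g_Y$.

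At a point of $S$, choose the trivialization for $f_i$ so that $W=\zeta$. Then $T-v_2$ is a constant multiple of $\zeta^{-2}$, so $T$ and $v_2$ have the same residue $\tau$. The residue of the equation $\mathcal Du=0$ reads
\[
u^{(a-1)}(0)=\tau\,u^{(a-2)}(0)+(\text{a fixed combination of lower derivatives at }0).
\]
It follows that $\varphi'(0)=\tau\varphi(0)$ for every $\varphi$. The number $\tau$ is the same for $f_1$ and $f_2$. Thus no element of $\zeta^{r/a}\mathcal V$ vanishes to order exactly $1$, and the Wronskian of $\mathcal V$ has order at least $m-1-mr/a\ge1/a$.

At any other point, if the larger of the two weights is $j\ge1$, the order is at least $-mj-\binom m2\ge-4a^2j$. Elsewhere it is non-negative. So $|S|/a-8a^2b\le2a^2g_Y$, a contradiction.
\end{proof}

\subsection{Wronski maps}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_a\ge0)$ be a partition of $j$, and put $I_\lambda=\{\lambda_{a-i}+i: 0\le i\le r\}$. The Schubert cell $\Omega_\lambda\cong\CC^j$ consists of the spaces of polynomials with a basis
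\[
\psi_i=\zeta^i+\sum_{l<i,\ l\notin I_\lambda}\beta_{il}\zeta^l\qquad(i\in I_\lambda).
\]
The monic Wronskian defines a map $w_\lambda:\Omega_\lambda\to\cP_j$ to the space of monic polynomials of degree $j$. Let $t\in\CC^*$ act by multiplying $\beta_{il}$ by $t^{i-l}$, and the roots of a polynomial $\pi$ by $t$. We write $t\cdot\beta$ and $t\cdot\pi$, and call $i-l$ the \emph{degree} of $\beta_{il}$. The map $w_\lambda$ is equivariant and $w_\lambda^{-1}(\zeta^j)=\{0\}$, so it is finite. Its degree is the cardinality of the set $\SYT(\lambda)$ of standard Young tableaux.

The Bender-Knuth involution $t_i$ exchanges the entries $i$ and $i+1$ of a tableau unless they are adjacent, in which case it does nothing. We need two known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(\cite{pu}, \cite{sp}; see also \cite{wh})} Over a polynomial with distinct real roots, the fibres of the maps $w_\lambda$ can be labelled by the sets $\SYT(\lambda)$ in such a way that each $t_i$ is the monodromy along a loop. The loop is the same for all $\lambda$.
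\item \textup{(\cite[Theorem B]{lr})} If $\lambda$ is neither a hook nor self-conjugate, the group generated by the $t_i$ contains the alternating group of $\SYT(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{monodromy}
Let $\lambda^{(1)},\dots,\lambda^{(n)}$ be partitions of $j$, each having $a$ rows of length at least $n+a+1$. Then every $j$-dimensional component of the fibre product of the maps $w_{\lambda^{(i)}}$ contains a point whose $n$ entries all have vanishing sequence $(2,3,\dots,a+1)$ at $0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the $t_i$, acting on the sets $\SYT(\lambda)$ for the distinct $\lambda$ in our list. We claim that $\Gamma$ contains the product of their alternating groups. By Theorem \ref{known}(2), its commutator subgroup maps onto each of these simple groups. If the claim fails, it induces the graph of an isomorphism on two of them. The sets have more than six elements, so this isomorphism comes from a unique bijection $\SYT(\lambda)\to\SYT(\lambda')$. By uniqueness the bijection is $\Gamma$-equivariant.

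Consider the image of the tableau of shape $\lambda$ filled row by row. It is fixed by the same $t_i$, so it is a union of chains of adjacent boxes with consecutive entries, of lengths $\lambda_1,\dots,\lambda_a$. Such a chain cannot turn a corner in a standard tableau. It is horizontal, because it is longer than $a$. As $\lambda'$ has $a$ rows, we get $\lambda'=\lambda$. This proves the claim.

Let $Q$ be a general monic polynomial of degree $j-2a$. Multiplying the points of $w_{\lambda-(2^a)}^{-1}(Q)$ by $\zeta^2$ gives at least $n$ points of $w_\lambda^{-1}(\zeta^{2a}Q)$ with the required vanishing sequence. Fix a path from the base point to $\zeta^{2a}Q$ which avoids the branch loci before its end. For each $\lambda$, at least $n$ tableaux are carried along it to such points. The given component contains an $n$-tuple of tableaux together with its $\Gamma$-orbit. By the claim, this orbit contains an $n$-tuple all of whose entries are of that kind.
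\end{proof}

From now on $w:\Omega\to\cP_{2a}$ denotes the Wronski map for $\lambda=(2^a)$. Its only coordinate of degree one is $\beta_{21}$, and those of degree two are $\beta_{20}$ and $\beta_{31}$. For $i\ge-1$, let $\Lambda_i=\sum_l\zeta_l^{i+1}\partial/\partial\zeta_l$. This is a vector field on $\cP_{2a}$, written in terms of the roots $\zeta_l$.

\begin{lemma}\label{branch}
There are a point $\beta^0\in\Omega$, a tangent vector $\kappa$ at $\beta^0$, and a hypersurface $\Delta\subset\cP_{2a}$ which is smooth at $w(\beta^0)$, such that:
\begin{enumerate}
\item $w(\beta^0)$ has distinct roots, and $\Lambda_2$ is transversal to $\Delta$ there;
\item near each preimage of $w(\beta^0)$, the map $w$ has the form $(y_1^\varepsilon,y_2,\dots,y_{2a})$ for some $\varepsilon\ge1$, in coordinates of which the first defines $\Delta$;
\item $dw(\kappa)=0$, $\kappa_{21}=0$ and $\kappa_{20}\ne\kappa_{31}$.
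\end{enumerate}
\end{lemma}

\begin{proof}
The map $w$ has degree at least $2$ and $\cP_{2a}$ is simply connected, so $w$ ramifies along a divisor. Let $\Sigma$ be a component of this divisor, $\Delta=w(\Sigma)$, and $\beta^0$ a general point of $\Sigma$. Then (2) holds. The map $w$ is an affine chart of the $\PGL_2$-equivariant Wronski map on the Grassmannian of $a$-dimensional spaces of polynomials of degree at most $a+1$. So the closures of $\Sigma$ and $\Delta$ are $\PGL_2$-invariant.

(1) Suppose that $\Delta$ is the discriminant, and let $y$ be the double root of $W=w(\beta^0)$. The image of $dw$ contains the tangent space $\{\dot W(y)=0\}$ of $\Delta$. Exactly one integer $l<a$ is missing from the vanishing sequence at $y$. Adding a multiple of $(\zeta-y)^l$ to the section of highest order gives a tangent vector with $\dot W(y)\neq0$. So $dw$ is surjective, which is absurd.

Thus $W$ has distinct roots. The fields $\Lambda_{-1},\Lambda_0,\Lambda_1$ are tangent to $\Delta$. If $\Lambda_2$ were tangent too, then so would be all $\Lambda_i$, because $[\Lambda_1,\Lambda_i]=(i-1)\Lambda_{i+1}$. But these span the tangent space of $\cP_{2a}$ at $W$.

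(3) Let $\kappa\ne0$ lie in the kernel of $dw$. We first show that the variation $\dot T$ of the Schwarzian along $\kappa$ is non-zero. Otherwise $\dot v_1=\dot v_2=0$. Since $\partial^{a+2}$ kills our polynomials, $\partial^{a+2}=\mathcal Q\mathcal D$ with $\mathcal Q$ monic of order two, and $\mathcal Q$ is determined by $v_1$ and $v_2$. So $\mathcal Q\dot{\mathcal D}=0$. This gives $\dot{\mathcal D}=0$ and $\kappa=0$, a contradiction.

Moving $(\beta^0,\kappa)$ by a general element of $\PGL_2$, we may assume that the quadratic differential $\dot T$ does not vanish at $\infty$. There $T=F(\beta)\zeta^{-4}+O(\zeta^{-5})$, with $F$ homogeneous of degree two. The coefficient of $\zeta^{2a-1}$ in $w$ is a non-zero multiple of $\beta_{21}$, so $\kappa_{21}=0$. Since $dF(\kappa)\neq0$, we get $(\kappa_{20},\kappa_{31})\ne(0,0)$.

The coefficient of $\zeta^{2a-2}$ in $w$ has the form $\alpha\beta_{20}+\alpha'\beta_{31}+\alpha''\beta_{21}^2$. Multiplying the space $\beta=0$ by $1+\epsilon\zeta^{-2}$ shows that $\alpha+\alpha'=a$. Since $\alpha\kappa_{20}+\alpha'\kappa_{31}=0$, we cannot have $\kappa_{20}=\kappa_{31}$.
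\end{proof}

\subsection{Rescaling}\label{rescaling}

Let $U_0$ be a series on a curve with vanishing orders $I_\lambda$ at a point $y$, and let $U$ vary holomorphically near $U_0$. In a coordinate $\zeta$ centred at $y$ and a local trivialization, $U$ has a unique basis
\[
\psi_i=\zeta^i+\sum_{l\notin I_\lambda}\beta_{il}(U)\,\zeta^l\qquad(i\in I_\lambda).
\]
The coefficients with $l<i$ define a point $\beta(U)\in\Omega_\lambda$, and $\beta(U_0)=0$. Let $\pi(U)\in\cP_j$ be the monic polynomial which defines $R(U)$ near $y$.

If $\beta(U)=t\cdot\bb$, then the functions $t^{-i}\psi_i(t\zeta)$ differ from the basis of $\bb$ only by the terms $t^{l-i}\beta_{il}(U)\zeta^l$ with $l>i$. So there is a holomorphic map $\Pi$, defined near $\{0\}\times\Omega_\lambda\times\{U_0\}$, such that
\begin{equation}\label{resc}
\pi(U)=t\cdot\Pi(t,\bb,U)\ \text{ whenever }\beta(U)=t\cdot\bb,\qquad \Pi(0,\bb,U)=w_\lambda(\bb).
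\end{equation}
If $U\to U_0$, $t\to0$ and $t^{-1}\cdot\pi(U)$ stays bounded, then so does $t^{-1}\cdot\beta(U)$. Otherwise, rescaling by the size of $\beta(U)$ would produce a non-zero point of $w_\lambda^{-1}(\zeta^j)$.

For $\lambda=(2^a)$ we need one more order. Here $f_{U_0}$ is unramified at $y$, so its Schwarzian $T$ is regular there. Replace $\zeta$ by a coordinate $\zeta+c\zeta^3$ in which $T(y)=0$. The number $c$ is a universal non-zero multiple of the old value $T(y)$. Next multiply the trivialization by a factor $1+c'(U)\zeta+c''(U)\zeta^2$, chosen by the implicit function theorem so that $\beta_{a+1,a+2}$ and $\beta_{a+1,a+3}$ vanish identically. We call these choices \emph{adapted}.

The only remaining coefficient with $0<l-i\le2$ is $\beta_{a,a+2}$. It vanishes at $U_0$, because $T(y)=-\frac12(a^3-a)\beta_{a,a+2}(U_0)$. So for adapted choices
\begin{equation}\label{resc2}
\Pi=w(\bb)+t^2\,\Pi_2(t,\bb,U),\qquad \Pi_2\text{ holomorphic},\quad \Pi_2(0,\bb,U_0)=0 .
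\end{equation}

\section{Proof of Theorem \ref{main}}

Implied constants in $O(\cdot)$-estimates involving $a$ depend only on $n$.

\step{Step 1: The lower bound}

This step works for every curve $C$. Let $e\le\tg-1$ be a $\theta$-degree with $\rho_\theta(e)\ge0$, and choose $E$ with $q^*E=\CC^a\otimes L$ and $\deg L=e$. Under the finite preimage of the image of $\theta$ in $\SL_a$, write $\CC^a=\bigoplus V_i^{\oplus a_i}$ with the $V_i$ irreducible and distinct. Accordingly $E=\bigoplus E_i^{\oplus a_i}$, and $z(\theta)=\sum a_i^2-1$. All $E_i$ have the same slope, and $\chi(E_i)\le0$.

The locus of $M\in\Pic^0(C')$ with $h^0(E_i\otimes M)\ge a_i$ is a degeneracy locus of expected codimension $a_i(a_i-\chi(E_i))$. Duals of Picard bundles are ample, so it meets every closed subvariety of at least that dimension; see \cite{fl} and \cite[\S7.2]{la}. Hence the intersection of these loci is non-empty, of dimension at least
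\[
g'-\sum a_i^2+\chi(E)=\rho_\theta(e).
\]

For $M$ in the intersection, choose $a_i$ independent sections of each $E_i\otimes M$. Together they form a section $s$ of $E\otimes M$. The values of $q^*s$ span a subrepresentation of $\CC^a$. If it were proper, a non-zero equivariant map $\CC^a\to V_i$ would kill it. By Schur's lemma, this would be a linear relation among the chosen sections. So the $a$ coordinates of $q^*s$ are independent, and $L\otimes q^*M\in W^r_e(\tC)$.

As $q^*$ is finite on $\Pic^0$, we get $\dim W^r_e(\tC)\ge\rho_\theta(e)$. Adding $d-e$ base points gives the inequality $\ge$ in \eqref{formula}.

\step{Step 2: Reduction to a cover of bounded genus}

Let $p:\tC_0\to C_0$ be a connected \'etale cover of degree $n$ of a curve of genus $n!+1$, and let $\tg_0$ be the genus of $\tC_0$.

We say that a series $U$ on $\tC_0$ \emph{descends} to an intermediate cover $C'$ if the germs of $f_U$ at any two points over the same point of $C'$ differ by a projective transformation. Then $f_U$ is the pull-back of a section of a flat $\PP^r$-bundle on $C'$, and so defines a descent datum $(C',\theta)$. Descending to $C'$ is a closed condition, as it amounts to the equality of the differential operators of $W^{-1/a}U$ on different sheets. There is a smallest cover $C_U$ to which $U$ descends.

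\begin{definition}
Let $A$ be an effective divisor of degree $b$ on $\tC_0$. A \textbf{family of type $(h,b,\delta)$} with fixed part $A$ is an irreducible closed subvariety $Z\subset G^r_m(\tC_0)$ of dimension $h-\delta$ such that every $U\in Z$ satisfies
\[
R(U)=A+p^*P_U\qquad\text{with }P_U\in\Sym^hC_0 .
\]
We write $\nu(U)$ for the number of points of $p(A)$ which lie in the support of $P_U$.
\end{definition}

Since $R$ is finite, $\delta\ge0$. The main point of the proof is the following.

\begin{proposition}\label{key}
Given $n$ and $c_0$, there is a constant $c$ with the following property. Every family of type $(h,b,\delta)$ with $\delta\le c_0a^2$, $b\le c_0a^3$ and $h\ge ca^{10}$ has a member $U$ which descends to a datum $(C',\theta)$ satisfying
\begin{equation}\label{star}
\delta\ \ge\ \nu(U)+r(r+2)(g'-1)+z(\theta).
\end{equation}
\end{proposition}

We now deduce the upper bound in Theorem \ref{main}. By \cite{fhl}, we have $\dim W^r_{d-1}\ge\dim W^r_d-(r+1)$. The right side of \eqref{formula} equals $\rho$ for $\rho\ge r(r+2)$, as we saw after Corollary \ref{window}. So we may assume $\rho\le r(r+2)+r$.

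Covers of degree $n$ have finitely many topological types, and each type has an irreducible moduli space which is finite over $\mathcal M_g$. Suppose that $\dim W^r_d(\tC)\ge\ell\ge0$ for the general cover of some type. Then this holds for every cover of that type. The map $R$ is finite, and containing a given point is an ample condition on a symmetric product. So for any $\ell$ points of $\tC$ there is a $\grd$ ramified at all of them.

A homomorphism from a surface group of genus greater than $|G|$ to a finite group $G$ is trivial on some handle \cite[Proposition 6.16]{dt}. So, topologically, our cover is the pull-back of a cover $\tC_0\to C_0$ as above under a map which pinches $h=g-n!-1$ handles. Attach elliptic tails to $C_0$ along a general $P\in\Sym^hC_0$, and copies of them to $\tC_0$ along $p^*P$. Smoothing the base gives covers of our type.

Take limit linear series \cite{eh2}, letting the $\ell$ points tend to general points of $\tC_0$. The aspect on $\tC_0$ is ramified at these points, and the elliptic tails force at least a cusp along $p^*P$. Hence such cuspidal series move in dimension at least $\ell$. Letting $P$ vary, we obtain an irreducible closed variety
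\[
Z^0\subset G^r_{d}(\tC_0)\times\Sym^hC_0
\]
dominating $\Sym^hC_0$, whose general point $(V,P)$ has at least a cusp along $p^*P$.

If the general $V$ has $i$ base points outside $p^*P$, remove them. We may then assume that it has none, that its degree is $d_0=d-i$, and that $\dim Z^0=h+\ell_0$ with $\ell_0\ge\max(0,\ell-i)$. It suffices to find a datum and a $\theta$-degree $e\le d_0$ with $\rho_\theta(e)\ge\ell_0$.

The divisor $A=R(V)-rp^*P$ is effective. Since $\tg=\tg_0+nh$,
\begin{equation}\label{degA}
\deg A=\rho(\tg,r,d_0)+r(r+2)\,\tg_0=O(a^2).
\end{equation}
Fix a general point of $Z^0$ and its divisor $A$. Let $Z^1$ be a component, through this point, of the locus where $A$ takes that value. The divisor $A$ has at most $|p(A)|$ moduli on $Z^0$, where $|p(A)|$ is the number of distinct points. So $\dim Z^1\ge h+\ell_0-|p(A)|$. By \eqref{dual}, the duals $V^\vee$ of the members of $Z^1$ form a family with fixed part $rA$ and
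\begin{equation}\label{deltabound}
\delta\le|p(A)|-\ell_0 .
\end{equation}
If $c(n)$ is large, Proposition \ref{key} applies and gives a member $(V,P)$ of $Z^1$. A map descends together with its dual curve, with contragredient $\theta$. So $V$ descends to a datum $(C',\theta)$ satisfying \eqref{star}, where $\nu=|p(A)\cap P|$.

Write the base divisor of $V$ as $q^*F_0+F_1$, with $F_0$ and $F_1$ effective and $F_1$ containing no fibre of $q:\tC_0\to C'$. Then $e=d_0-\deg F_1$ is a $\theta$-degree. The ramification divisor of $f_V$ is a pull-back from $C'$, so $A-aF_1=q^*A'$ for some divisor $A'$. This $A'$ is effective, because each fibre has a point outside $F_1$.

Let $x\in p(A)$ lie outside $P$. The weights over $x$ are constant on the connected open subset of $Z^1$ where $x\notin P$, and the general member of that subset has no base point over $x$. So $V$ has none either, and $x\in p'(A')$. This shows that
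\[
|p(A)|\le\nu+\deg A'=\nu+\frac{\deg A-a\deg F_1}{k}.
\]
Combining this with \eqref{star}, \eqref{degA}, \eqref{deltabound} and $\tg_0-1=k(g'-1)$, we get
\[
\ell_0\le\frac{\deg A-a\deg F_1-r(r+2)(\tg_0-1)}{k}-z(\theta)=\frac{\rho(\tg,r,e)+r(r+2)}{k}-z(\theta).
\]
Finally, pull the datum back to $\tC\to C$ by the pinching map. This preserves $k$ and $z(\theta)$. It also preserves the $\theta$-degrees, because $\deg E$ modulo $a$ is a characteristic class of the $\PP^r$-bundle and the pinching map has degree one. So $\ell_0\le\rho_\theta(e)$, as required.

\medskip

The remaining steps prove Proposition \ref{key}. Put
\[
N=n+a+1,\qquad J=anN+1=O(a^2).
\]
We call a family \emph{large} if
\[
\delta\le c_0a^2,\qquad b\le c_0a^3+c_0a^2nJ=O(a^4),\qquad h\ge c_1a^7 .
\]
Here $c_1$ is a sufficiently large constant. From now on it, and the implied constants, may depend on $n$ and $c_0$. For a large family the degree $m=(nh+b)/a-r(\tg_0-1)$ exceeds $2\tg_0+a+2n$. In particular $G^r_m(\tC_0)$ is smooth.

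\step{Step 3: Members with many base points}

\begin{lemma}\label{many}
Let $Z$ be a large family and $x\in C_0$. Then some member of $Z$ contains $Np^*x$ in its base divisor.
\end{lemma}

\begin{proof}
Fixing the line bundle $L$, we find an irreducible closed subvariety $Z_1\subset Z$ of the Grassmannian $\mathrm{Gr}(a,H^0(L))$, of dimension $D\ge h-\delta-\tg_0$. It suffices to show that $\sigma_\lambda\cdot Z_1>0$ for some Schubert class with $\lambda_a\ge nN$. For then $Z_1$ meets $\mathrm{Gr}(a,H')$ for every subspace $H'$ of codimension at most $nN$.

Let $\cJ$ be the bundle of $a$-jets of $L$. It is globally generated of rank $a+1$, and
\[
\deg\cJ=(1+\tfrac1a)\bigl(nh+b+a(\tg_0-1)\bigr).
\]
On $Z_1\times\tC_0$ consider the locus of pairs $(U,y)$ for which $U\to\cJ_y$ is not injective. Its Porteous class is $\sigma_2+(\deg\cJ)\,\sigma_1\eta$, where $\eta$ is the class of a point of $\tC_0$. The bundle of homomorphisms from the tautological bundle to $\cJ$ is globally generated. So this class is represented by an effective $(D-1)$-cycle supported on the locus \cite[Theorem 12.1 and \S14.4]{fu}. Let $Y$ be the part of this cycle which dominates $\tC_0$. Then
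\[
\sigma_1^{D-1}\cdot Y\le(\deg\cJ)\,\sigma_1^D\cdot Z_1,\qquad \sigma_1^{D-2}\eta\cdot Y=\sigma_1^{D-2}\sigma_2\cdot Z_1 .
\]

On $Y$ the weight of $U$ at $y$ is at least $2$. So $(U,y)\mapsto P_U-2p(y)$ is a morphism to $\Sym^{h-2}C_0$. The condition that $P_U$ contain a given general point defines a divisor of class $\sigma_1$ on $Z_1$. Hence the corresponding ample class on $\Sym^{h-2}C_0$ pulls back to $\sigma_1-2n\eta$, which is therefore nef on $Y$. Expanding $(\sigma_1-2n\eta)^{D-1}\cdot Y\ge0$ gives
\begin{equation}\label{ratio}
\frac{2\,\sigma_1^{D-2}\sigma_2\cdot Z_1}{\sigma_1^D\cdot Z_1}\le\frac{\deg\cJ}{n(D-1)}\le1+\frac1a+O\Bigl(\frac{a^4}{D}\Bigr).
\end{equation}

Now use Frobenius' formula for the characters of the symmetric group at a transposition. It shows that the left side of \eqref{ratio} is the average of
\[
1+\frac{\sum_i\lambda_i(\lambda_i+1-2i)}{D(D-1)}
\]
over the partitions $\lambda$ of $D$ with at most $a$ rows, with the non-negative weights $|\SYT(\lambda)|\,\sigma_\lambda\cdot Z_1$. If $\lambda_a<nN$, then $\sum\lambda_i^2\ge(D-nN)^2/r$, and this expression is at least $1+\frac1r-O(a/D)$. We have $\frac1r-\frac1a>a^{-2}$ and $h\ge c_1a^7$. So \eqref{ratio} forces some $\lambda$ with $\lambda_a\ge nN$ to have positive weight.
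\end{proof}

\step{Step 4: A chain of families}

For $x\in C_0$, every component of the locus $\{P_U\ge jx\}$ has codimension at most $j$ in $Z$. We call $Z$ \emph{regular} if the codimension is exactly $j$ for all $x$ and all $j\le J$. In that case the open set $Z^\circ$, on which $P_U$ is reduced and disjoint from $p(A)$, is non-empty.

\begin{lemma}\label{double}
Let $Z$ be large and regular, and let $x\notin p(A)$. The members of $Z$ whose base divisor contains $2p^*x$ form a subset of dimension at least $\dim Z-2a$.
\end{lemma}

\begin{proof}
By Lemma \ref{many}, the locus of members with $Np^*x$ in the base divisor is non-empty. It has codimension at most $anN<J$. By regularity it contains a member $U_0$ such that $x$ has multiplicity $j<J$ in $P_{U_0}$. At each $y\in p^{-1}(x)$, the ramification of $U_0$ is a partition $\lambda^{(y)}$ of $j$ with $a$ rows of length at least $N$.

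Apply Section \ref{rescaling} at each $y$, using one coordinate $\zeta$ at $x$. We get maps $\beta_y$ and $\Pi_y$, and a polynomial $\pi(U)$ which on $Z$ does not depend on $y$. By regularity there is an irreducible $j$-dimensional analytic germ $S\subset Z$ at $U_0$ on which $\pi^{-1}(\zeta^j)=\{U_0\}$. Let $\cY$ be the closure of
\[
\{(t,(\bb_y),U):\ t\ne0,\ \beta_y(U)=t\cdot\bb_y\text{ for all }y\}\ \subset\ \CC\times\prod_y\Omega_{\lambda^{(y)}}\times S .
\]
It is analytic of pure dimension $j+1$. Its fibre over $t=0$ is non-empty, as one sees by letting $U\to U_0$ and taking for $t$ the size of $(\beta_y(U))_y$. So this fibre has pure dimension $j$. On it we have $U=U_0$, and by \eqref{resc} all $w_{\lambda^{(y)}}(\bb_y)$ agree. It is thus a union of $j$-dimensional components of the fibre product, and it contains a point as in Lemma \ref{monodromy}.

The map $(t,\Pi_y):\cY\to\CC\times\cP_j$ has a finite fibre at that point, so it is open there. Hence there are nearby points with $t\ne0$ and the same value of $\Pi_y$. The corresponding $U\in Z$ has weight exactly $2a$ at each $y$. After rescaling it is close to a space with vanishing sequence $(2,\dots,a+1)$, so it has this vanishing sequence itself. The same then holds on a neighbourhood of $U$ in the locus $\{P\ge2ax\}$, which has codimension $2a$.
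\end{proof}

To each large family $Z$ we now attach a successor $Z'$.

\begin{enumerate}
\item[(a)] If $Z$ is not regular, let $Z'$ be a component of codimension less than $j$ of some locus $\{P_U\ge jx\}$ with $j\le J$. With fixed part $A+jp^*x$, it is a family of type $(h-j,b+nj,\delta')$, and $\delta'<\delta$.
\end{enumerate}

If $Z$ is regular, consider the variety of pairs $(U',x)\in G^r_{m-2n}(\tC_0)\times C_0$ with $U'+2p^*x\in Z$. By Lemma \ref{double} it has a component which dominates $C_0$ and has dimension at least $\dim Z-2a+1$. Let $Z'$ be its image in $G^r_{m-2n}(\tC_0)$. This is a family of type $(h-2a,b,\delta')$ with fixed part $A$, and one of the following holds.

\begin{enumerate}
\item[(b)] $\delta'<\delta$.
\item[(c)] $\delta'=\delta$. Then the component is $Z'\times C_0$, so that $U'+2p^*x\in Z$ for \emph{all} $U'\in Z'$ and $x\in C_0$.
\end{enumerate}

In each case, every member of $Z'$ gives a member of $Z$ with the same map to $\PP^r$. This raises $\nu$ by at most $1$ in cases (a) and (b). In case (c) it leaves $\nu$ unchanged if we take $x\notin p(A)$. Therefore \emph{if $Z'$ has a member satisfying \eqref{star}, then so does $Z$}.

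Let $C_Z$ be the cover $C_U$ of a general member of $Z$. All members of $Z$ descend to it, so $C_{Z'}$ is a quotient of $C_Z$.

\step{Step 5: Counting obstructions}

Let $\mu(U)$ be the dimension of the kernel of $dR$ at $U\in G^r_m(\tC_0)$, and let $\mu(Z)$ be its minimum on $Z$. We need a finer invariant, which takes the symmetry into account.

Let $Z$ be large and regular. Write $\tC_0\xrightarrow{q}C'\xrightarrow{p'}C_0$ with $C'=C_Z$, and $n'=\deg p'$. Consider $U\in Z$ such that $P_U$ is disjoint from $p(A)$ and the base divisor of $U$ outside $A$ is a pull-back from $C_0$. After removing its base points in $A$, the series $U$ is given by a line bundle $M$ on $C'$ and a section $s$ of $E\otimes M$, taken up to scalars. In local projectively flat frames $s$ is an $a$-tuple of functions, so it has vanishing sequences and a Wronskian. Let $\cM$ be the germ at $(M,s)$ of the space of such pairs which have the same vanishing sequences as $s$ at the points of $q(A)$.

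The bundle $E\otimes M$ is semistable, since its pull-back is a sum of copies of one line bundle. Its slope is at least $h/a-a\tg_0$. Since $h\ge c_1a^7$, its sections restrict surjectively to each of the divisors used below, which all have degree $O(a^5)$. So the pairs $(M,s)$ form a projective bundle over a component of $\Pic(C')$, of dimension $\deg(E\otimes M)-r(g'-1)$. In it $\cM$ is smooth, and its codimension is the total weight of $s$ along $q(A)$. The Wronskian of $s$ has degree $\deg(E\otimes M)+ar(g'-1)$, and $n'h$ of its zeros lie outside $q(A)$. Hence
\begin{equation}\label{dimM}
\dim\cM=n'h-r(r+2)(g'-1).
\end{equation}
The tangent space of $\cM$ consists of those sections of $\cT=(E\otimes M)/\mathcal Os$ which preserve the vanishing sequences along $q(A)$ to first order.

Members of $Z^\circ$ close to $U$ are represented by points of $\cM$ close to $(M,s)$. Indeed, their vanishing sequences along $A$ are those of $U$. Their representations $\theta$ vary continuously and factor through a fixed finite group. So they are conjugate to that of $U$ by elements close to the identity.

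Now let $U\in Z^\circ$. Then $s$ has $n'$ simple ramification points over each of the $h$ points of $P_U$. Record their positions in coordinates from $C_0$, modulo the diagonal. This defines a map
\[
\Psi:\cM\to(\CC^{n'}/\CC)^h .
\]
Let $\omega(U)$ be the dimension of the cokernel of $d\Psi$, and let $\omega(Z)$ be its minimum on $Z^\circ$. The minimum is attained on an open subset in the classical topology.

\begin{lemma}\label{omega}
We have $\omega(Z)\le\mu(Z)+a^2\tg_0$. If $\omega(Z)=0$, then $Z$ has a member satisfying \eqref{star}.
\end{lemma}

\begin{proof}
Consider the position map $\cM\to\CC^{n'h}$. The kernel of its differential maps to $\ker dR$, and only infinitesimal projective transformations map to zero. So this kernel has dimension at most $\mu(U)+r(r+2)$. By \eqref{dimM}, the cokernel has dimension at most $\mu(U)+r(r+2)g'$. This proves the first claim.

If $\omega(U)=0$, then $\Psi^{-1}(0)$ has dimension $h-r(r+2)(g'-1)$. Its image in $G^r_m(\tC_0)$ contains a neighbourhood of $U$ in $Z$. The centralizer of $\theta$ acts on the fibres, and it acts freely because the maps are non-degenerate. So $h-\delta\le h-r(r+2)(g'-1)-z(\theta)$. Since $\nu(U)=0$, this is \eqref{star}.
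\end{proof}

\step{Step 6: A double base point removes an obstruction}

\begin{lemma}\label{drop}
Let $Z'$ be a successor of $Z$ of type \textup{(c)}, with both families large.
\begin{enumerate}
\item $\mu(Z)\le\mu(Z')$.
\item If $Z'$ is regular, $C_Z=C_{Z'}$ and $\omega(Z')>0$, then $\omega(Z)<\omega(Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'\in Z'$, let $x\in C_0$ lie outside $p(A)$ and $P_{U'}$, and put $U_0=U'+2p^*x\in Z$. Fix a coordinate $\zeta$ at $x$. At each point $y$ over $x$, define $\beta_y$ near $U_0$ by means of an adapted coordinate $\zeta+c_y\zeta^3$ and an adapted trivialization. Let $\pi_y$ be the polynomial which defines $R(U)$ near $y$ in the \emph{common} coordinate $\zeta$. Write $\beta_y=t\cdot\bb_y$ and $\pi_y=t\cdot\bar\pi_y$. The change of coordinate moves a rescaled root $\zeta_l$ to $\zeta_l+c_yt^2\zeta_l^3$. So \eqref{resc2} becomes
\begin{equation}\label{shift}
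\bar\pi_y=w(\bb_y)+t^2H_y(t,\bb_y,U),\qquad H_y(0,\bb,U_0)=-c_y\,\Lambda_2(w(\bb)),
\end{equation}
with $H_y$ holomorphic. On $Z$ all the $\pi_y$ agree. By regularity, the fibres through $U_0$ of $\beta_y:Z\to\Omega$ and of $\pi_y:Z\to\cP_{2a}$ have codimension $2a$. So both maps are open at $U_0$.

\smallskip
(1) Take $U'$ general. The $\beta_y$ are part of a coordinate system $((\beta_y),u)$ on $G^r_m(\tC_0)$, and they cut out $G^r_{m-2n}(\tC_0)+2p^*x$. Choose $U_t\in Z$ tending to $U_0$ as $t\to0$, such that $\bar\pi_y$ is a fixed polynomial outside the branch locus of $w$. The $\bb_y$ are then bounded, and accumulate only at points where $dw$ is invertible.

A vector in $\ker dR$ at $U_t$ leaves all $\bar\pi_y$ unchanged. By \eqref{shift}, its $\bb$-components are $O(t^2)$ times its $u$-component. So any limit of these kernels is tangent to $G^r_{m-2n}(\tC_0)+2p^*x$ and is killed by $dR$. Hence $\mu(U_t)\le\mu(U')$ for small $t$.

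\smallskip
(2) Choose $U'\in Z'^\circ$ with $\omega(U')=\omega(Z')$ and $C_{U'}=C'=C_Z$. Let $\cM'$, $\cT'$, $\Psi'$ be the objects of Step 5 for $U'$. Let $f'$ be the corresponding section of the flat $\PP^r$-bundle, so that its derivative $df'$ maps vector fields on $C'$ to sections of $\cT'$. Let $\xi\ne0$ be a linear form which kills the image of $d\Psi'$.

\smallskip
\emph{Choice of $x$.} Let $y\in C'$ lie over neither $p(A)$ nor $P_{U'}$. There is a meromorphic section $v_y$ of $\cT'$ which preserves the vanishing sequences along $q(A)$ to first order, and whose only pole is at $y$, with polar part $\zeta^{-1}df'(\partial_\zeta)$. It is unique modulo the tangent space $T\cM'$. The vector $d\Psi'(v_y)$ is defined, because $\Psi'$ depends only on the germs of the section at its ramification points. We claim that $\xi(d\Psi'(v_y))\ne0$ for infinitely many $y$.

Given any sufficiently large finite set of such points $y$, there is a vector field $\chi$ on $C'$ with at most simple poles on this set, which vanishes along $q(A)$ and takes prescribed values at the points over $P_{U'}$. Modulo $T\cM'$, the section $df'(\chi)$ is a linear combination of the $v_y$. It is an infinitesimal reparametrization, so it moves each ramification point with velocity $-\chi$. Hence $d\Psi'(df'(\chi))$ can be any vector, and the claim follows.

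Next apply Lemma \ref{schwarzian} to the two pull-backs of $f_{U'}$ on each component of $\tC_0\times_{C_0}\tC_0$. Its hypothesis on $|S|$ holds, because $nh>2a^3(\tg_0+4b)$. Since $C'=C_{U'}$, it follows that for all but finitely many $x$ the Schwarzian takes pairwise distinct values at the points of $p'^{-1}(x)$. So we can choose $y_0\in C'$ and $x=p'(y_0)$ such that
\begin{equation}\label{choice}
\xi(d\Psi'(v_{y_0}))\ne0,\qquad c_y\ne c_{y_0}\ \text{ for all }y\in p'^{-1}(x),\ y\ne y_0 .
\end{equation}

From now on $y$ runs through $p'^{-1}(x)$, and $\beta_y$, $\pi_y$ are computed at a chosen point of $\tC_0$ above $y$. Let $\cM$ be the germ of Step 5 for $U_0$. Its sections restrict surjectively to $2p'^*x$. So $\cM$ has coordinates $((\beta_y),u)$ in which $\cM'$ is given by $\beta=0$. The map $\Psi'$ extends to $\cM$, by recording the ramification points near $p'^{-1}(P_{U'})$.

\smallskip
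\emph{Choice of a member of $Z$.} Let $\beta^0$, $\kappa$, $\Delta$ be as in Lemma \ref{branch}. By openness there are $U_t\in Z$ tending to $U_0$ with $\bb_{y_0}=\beta^0$. For small $t$ they lie in $Z^\circ$, since $w(\beta^0)$ has distinct roots. We regard them as points of $\cM$. All $\bb_y$ stay bounded, and \eqref{shift} together with $\bar\pi_y=\bar\pi_{y_0}$ gives
\[
w(\bb_y)=w(\beta^0)+(c_y-c_{y_0})\,t^2\Lambda_2(w(\beta^0))+o(t^2).
\]
By \eqref{choice} and Lemma \ref{branch}(1), for $y\ne y_0$ the distance from $w(\bb_y)$ to $\Delta$ is of exact order $|t|^2$. By Lemma \ref{branch}(2),
\begin{equation}\label{inverse}
\|dw(\bb_y)^{-1}\|=O(|t|^{-2+2/\varepsilon})=o(|t|^{-2})\qquad(y\ne y_0).
\end{equation}

\smallskip
\emph{The rank at $U_t$.} Up to an isomorphism of its target, $d\Psi$ at $U_t$ consists of $d\Psi'$ and the differentials $d(\bar\pi_y-\bar\pi_{y_0})$ for $y\ne y_0$. Let $\mathcal N_t$ be the common kernel of the latter. Write a tangent vector as $((\phi_y),\dot u)$ in the coordinates $((\bb_y),u)$. By \eqref{shift}, the equations of $\mathcal N_t$ are
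\[
dw(\bb_y)\,\phi_y-dw(\beta^0)\,\phi_{y_0}+t^2B_y((\phi_{y'}),\dot u)=0\qquad(y\ne y_0),
\]
where the linear maps $B_y$ stay bounded as $t\to0$. By \eqref{inverse}, the square matrix acting on $(\phi_y)_{y\ne y_0}$ is invertible, and its inverse is $o(|t|^{-2})$. This has two consequences.

First, the equations are independent. So $\omega(U_t)$ is the dimension of the cokernel of $d\Psi'$ restricted to $\mathcal N_t$.

Second, if $\dot u$ is fixed and $\phi_{y_0}$ is $0$ or $\kappa$, then the equations have a solution with $\phi_y=o(1)$ for all $y\ne y_0$. The coefficient of $\zeta^{2a-1}$ in $w$ is a non-zero multiple of $\beta_{21}$. So the degree one component of $\phi_y$ is even $O(t^2)$.

Now return to the coordinates $((\beta_y),u)$. This multiplies components of degree $i$ by $t^i$. Taking $\phi_{y_0}=0$ shows that every vector in $T\cM'$ is a limit of vectors in $\mathcal N_t$. Taking $\phi_{y_0}=\kappa$ and $\dot u=0$, and dividing by $t^2$, gives one more limit vector $v$. Its only non-zero components are $\dot\beta_{20}=\kappa_{20}$ and $\dot\beta_{31}=\kappa_{31}$ at $y_0$.

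Regard $v$ as a meromorphic section of $\cT'$. It is regular away from $y_0$. Near $y_0$, the section $f'$ is given by $\varphi=(\varphi_0,\dots,\varphi_r)$, where $\varphi_i=\zeta^{-2}\psi_{i+2}=\zeta^i+O(\zeta^a)$ in the adapted coordinate. Modulo holomorphic terms, $v$ is
\[
(\kappa_{20}\zeta^{-2},\ \kappa_{31}\zeta^{-1},\ 0,\dots,0)\ \equiv\ \kappa_{20}\,\zeta^{-2}\varphi+(\kappa_{31}-\kappa_{20})\,\zeta^{-1}\varphi' .
\]
The first summand is zero in $\cT'$. So $v\equiv(\kappa_{31}-\kappa_{20})v_{y_0}$ modulo $T\cM'$. By Lemma \ref{branch}(3) and \eqref{choice}, $\xi(d\Psi'(v))\ne0$.

Thus $d\Psi'$ has larger rank on $T\cM'+\CC v$ than on $T\cM'$. By semicontinuity it also has larger rank on $\mathcal N_t$ for small $t$. This says that $\omega(U_t)<\omega(U')$.
\end{proof}

\step{Step 7: Conclusion}

Start with a family as in Proposition \ref{key}, and pass to successors until the number $h$ first falls below $c_1a^7+J$. Steps of types (a) and (b) lower $\delta$, so there are at most $c_0a^2$ of them. In particular, all families in the chain are large. By Step 4 and Lemma \ref{omega}, it suffices to find a regular family in the chain with $\omega=0$.

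For the last family, $\mu\le\dim G^r_m(\tC_0)\le nh+b=O(a^7)$. Going back up the chain, $\mu$ does not increase in a step of type (a), where $Z'\subset Z$. It does not increase in a step of type (c), by Lemma \ref{drop}(1). In a step of type (b) it increases by at most $2an$, which is the codimension of $G^r_{m-2n}(\tC_0)+2p^*x$ in $G^r_m(\tC_0)$. So $\mu=O(a^7)$ throughout. By Lemma \ref{omega}, there is a constant $c_2$, independent of the initial value of $h$, such that $\omega\le c_2a^7$ for every regular family in the chain.

The cover $C_Z$ changes at most $n$ times along the chain. Omitting these steps and those of types (a) and (b) leaves at most $c_0a^2+n+1$ runs of consecutive steps of type (c), each with constant $C_Z$. A step of type (c) lowers $h$ by $2a$, and the omitted steps lower it by $O(a^4)$ in total. So if initially $h\ge ca^{10}$ with $c$ large, some run has more than $c_2a^7+1$ steps.

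All families in this run, except possibly the last, are regular. If they all had $\omega>0$, then by Lemma \ref{drop}(2) their values of $\omega$ would be distinct integers between $1$ and $c_2a^7$. There are too many of them for that. So one of them has $\omega=0$. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\end{document}
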